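\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sta}{\mathrm{P}(\cc^k)}
\newcommand{\mun}{\mu^{\otimes n}}
\newcommand{\nuinv}{\nu_{\mathrm{inv}}}
\newcommand{\Wass}{\mathcal{W}_1}
\newcommand{\pur}{\textup{\textbf{(Pur)}}}
\newcommand{\erg}{\textup{\textbf{($\phi$-Erg)}}}

\begin{document}

\title{A Short Proof of Geometric Ergodicity for Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

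\begin{abstract}
Benoist, Fraas, Pautrat and Pellegrini proved that, under a purification and an ergodicity assumption, a quantum trajectory has a unique invariant probability measure, and that its law, averaged over a period, approaches this measure geometrically in the Wasserstein metric. We give a short self-contained proof in the same generality. Purification makes the random matrices shrink, on average, the area spanned by two vectors. The iterates of a Lipschitz function are therefore exponentially close to quadratic functions, and for these the problem is one of linear algebra. No martingale or path space is needed, and the required Perron--Frobenius property is proved rather than quoted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\sta$ be the projective space of $\cc^k$. We write $\hat x$ for the class of a nonzero vector $x$, and $v\cdot\hat x$ for the class of $vx$ when $v\in M_k(\cc)$ and $vx\neq0$. Fix a Borel measure $\mu$ on $M_k(\cc)$, possibly infinite, such that $\int\|v\|^2\dd\mu(v)<\infty$ and
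\begin{equation}\label{eq:stoch}
\int v^*v\dd\mu(v)=\id.
\end{equation}
The quantum trajectory associated with $\mu$ is the Markov chain on $\sta$ with transition operator
\begin{equation}\label{eq:kernel}
\Pi g(\hat x)=\int g(v\cdot\hat x)\,\|vx\|^2\dd\mu(v),
\end{equation}
where $\|x\|=1$ and the integrand is zero if $vx=0$. Its position at time $n$ is the image of its starting point by a product of $n$ dependent random matrices, which need not be invertible.

Physically, $\hat x$ is the pure state of a system measured again and again, and $v$ is the update that follows one outcome. Maassen and K\"ummerer \cite{MK} showed that such measurements asymptotically purify every mixed state under the following assumption.
\begin{description}
\item[\pur] There is no orthogonal projector $\pi$ of rank at least two such that, for every $n\geq1$ and $\mun$-almost every $(v_1,\ldots,v_n)$, the matrix $\pi(v_n\cdots v_1)^*(v_n\cdots v_1)\pi$ is a scalar multiple of $\pi$.
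\end{description}
The second assumption expresses the ergodicity of the quantum channel $\phi(\rho)=\int v\rho v^*\dd\mu(v)$, which governs the mean state. Call a subspace $F\subset\cc^k$ \emph{invariant} if $vF\subset F$ for all $v\in\supp\mu$.
\begin{description}
\item[\erg] Among the nonzero invariant subspaces, exactly one, denoted by $E$, is minimal.
\end{description}
The space $E$ may or may not be all of $\cc^k$. Since the dimension is finite, \erg\ implies that every nonzero invariant subspace contains $E$.

Our purpose is to give a short proof of the main result of Benoist, Fraas, Pautrat and Pellegrini \cite[Theorem 1.1]{BFPP}.

\begin{theorem}\label{thm:main}
Under \pur\ and \erg, exactly one probability measure $\nuinv$ on $\sta$ is $\Pi$-invariant. Moreover, there are $m\in\{1,\ldots,k\}$, $C>0$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:main}
\Wass\left(\frac1m\sum_{r=0}^{m-1}\nu\Pi^{mn+r},\,\nuinv\right)\leq C\lambda^n
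\end{equation}
for all probability measures $\nu$ on $\sta$ and all $n\geq0$.
\end{theorem}

Here $\sta$ carries the metric $d(\hat x,\hat y)=(1-|\langle x,y\rangle|^2)^{1/2}$, with $x,y$ of norm one. As in \cite{BFPP}, the Wasserstein metric of order one is used in its dual form
\[
\Wass(\nu,\nu')=\sup_{g\in\Lip_1}|\nu(g)-\nu'(g)|,
\]
where $\Lip_1$ is the set of real $1$-Lipschitz functions on $\sta$. Since $d\leq1$ and constants do not contribute, the supremum can be restricted to $\|g\|_\infty\leq1$.

Our proof is built around the \emph{quadratic functions}
\[
q_A(\hat x)=\langle x,Ax\rangle,\qquad A\in M_k(\cc).
\]
They form a finite dimensional space preserved by $\Pi$. We show that \pur\ brings $\Pi^ng$ exponentially close to this space, and that \erg\ gives convergence inside it.

\medskip
We now relate this argument to earlier work. For invertible matrices, under strong irreducibility and contractivity, the conclusion follows from the results of Guivarc'h and Le Page \cite{GL}. The proof of the general case in \cite{BFPP} constructs measures on infinite sequences of outcomes, and a matrix martingale whose limit yields their Radon--Nikodym derivatives. This limit is shown to have rank one by means of polar decompositions and random subsequences. The chain is then compared with a maximum likelihood estimator, and the Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EHK}, extended to $E\neq\cc^k$, is quoted to conclude. The scheme is adapted in \cite{BPS} to the case where \pur\ fails; that article also notes that parts of it go back to Kusuoka \cite{Kus}. A spectral gap for $\Pi$ is derived in \cite{BHP} from the theorem of Ionescu-Tulcea and Marinescu. For a particular model driven by Clifford unitaries, a direct comparison based on two-design estimates gives explicit constants \cite[Theorem 6.1]{ZYZCW}.

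From \cite{BFPP} we keep three ideas: approximating the state by a function of the outcomes alone, bounding the error by a submultiplicative exterior product, and splitting time into two parts. The closest work on the purification step is that of Bompais, Amini, Garrahan and Gu\c{t}\u{a} \cite{BAGG}. For finitely many outcomes they prove that the Lyapunov function $(1-\tr\rho^2)^{1/2}$ decays exponentially, and they interpret the rate as a contraction of areas. In that setting Lemma~\ref{lem:area} below is a special case of their result. They work on the set of mixed states, which is not compact, and so need a further analysis near the pure states. Deducing a mean contraction from compactness and submultiplicativity is also classical for products of independent matrices, see \cite{BL}.

The simplification comes from three choices. First, we follow the area of a single pair of vectors. By linearity the pair can be taken orthonormal, and \pur\ then says precisely that the inequality between the arithmetic and geometric means is eventually strict. This replaces both the martingale of \cite{BFPP} and the analysis of mixed states in \cite{BAGG}. Second, we approximate functions rather than trajectories, using just the longest column of the matrix product. This removes the path space, the change of measure and the singular vectors, and uniqueness needs no separate argument. Third, we prove the Perron--Frobenius property for the dual of $\phi$, where a short form of the standard argument (see \cite{EHK} and \cite[Chapter 6]{Wolf}) covers $E\neq\cc^k$ at no extra cost. No result from the works just cited is used in the proofs.

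\medskip
Section~\ref{sec:approx} contains the approximation by quadratic functions. In Section~\ref{sec:conv} we prove convergence for these functions and deduce Theorem~\ref{thm:main}.

\smallskip
\paragraph{\textbf{Notation}}
When a point $\hat x\in\sta$ is given, $x$ denotes a unit representative. Matrices carry the operator norm, and the inner product is linear in its second argument. We assume $k\geq2$, the case $k=1$ being trivial. An atom of $\mu$ at the zero matrix affects neither $\Pi$ nor the assumptions, so we discard it; $\mu$ is then $\sigma$-finite. In integrals against $\mun$ we write $W_n=v_n\cdots v_1$, with $W_0=\id$. Iterating \eqref{eq:stoch} and \eqref{eq:kernel} gives
\begin{equation}\label{eq:iterate}
\int W_n^*W_n\dd\mun=\id,\qquad
\Pi^ng(\hat x)=\int g(W_n\cdot\hat x)\,\|W_nx\|^2\dd\mun.
\end{equation}

\section{Approximation by quadratic functions}\label{sec:approx}

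This section uses only \pur. Its aim is the following statement.

\begin{proposition}\label{prop:approx}
Assume \pur. There are $C_1>0$ and $\alpha\in(0,1)$ with the following property. For every $g\in\Lip_1$ with $\|g\|_\infty\leq1$ and every $n\geq0$, there is a matrix $A$ with $\|A\|\leq1$ such that
\[
\|\Pi^ng-q_A\|_\infty\leq C_1\alpha^n.
\]
\end{proposition}

The error will be measured by the area spanned by two vectors $x,y\in\cc^k$,
\[
\|x\wedge y\|=\big(\|x\|^2\|y\|^2-|\langle x,y\rangle|^2\big)^{1/2}.
\]
For nonzero vectors, $\|x\wedge y\|=\|x\|\,\|y\|\,d(\hat x,\hat y)$. We also have
\begin{equation}\label{eq:amgm}
\|x\wedge y\|\leq\|x\|\,\|y\|\leq\tfrac12\big(\|x\|^2+\|y\|^2\big),
\end{equation}
and the two ends agree only if $x$ and $y$ are orthogonal and of equal norm. Set
\[
h_n(x,y)=\int\|W_nx\wedge W_ny\|\dd\mun.
\]
This function is continuous, by dominated convergence.

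\begin{lemma}\label{lem:area}
Assume \pur. There are $C_0>0$ and $\alpha\in(0,1)$ such that $h_n(x,y)\leq C_0\alpha^n\|x\wedge y\|$ for all $x,y\in\cc^k$ and $n\geq0$.
\end{lemma}

\begin{proof}
Let $K$ be the compact set of orthonormal pairs in $\cc^k$, and let $a_n=\max_Kh_n$. By \eqref{eq:amgm} and \eqref{eq:iterate}, $a_n\leq1$.

Any two vectors can be written $x=se$, $y=te+uf$ with $(e,f)\in K$ and $s,t,u\in\cc$. Then $\|x\wedge y\|=|su|$, and $\|Wx\wedge Wy\|=|su|\,\|We\wedge Wf\|$ for every matrix $W$. Hence $h_l(x,y)\leq a_l\|x\wedge y\|$ for all $l\geq0$. Applying this to the pair $(W_nx,W_ny)$ and integrating, we get
\begin{equation}\label{eq:submult}
h_{n+l}(x,y)=\int h_l(W_nx,W_ny)\dd\mun\leq a_l\,h_n(x,y).
\end{equation}

Suppose that $(e,f)\in K$ and $h_n(e,f)=1$. Then equality holds in \eqref{eq:amgm} for the pair $(W_ne,W_nf)$, $\mun$-almost everywhere. These two vectors are thus orthogonal and of equal norm. In other words, $\pi W_n^*W_n\pi$ is a multiple of $\pi$, where $\pi$ is the orthogonal projector onto the span of $e$ and $f$. By \pur\ this cannot happen for every $n\geq1$.

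The open subsets $\{h_n<1\}$ of $K$ therefore cover $K$, and they increase with $n$ by \eqref{eq:submult}. By compactness, $a_N<1$ for some $N\geq1$. Choose $\alpha\in(0,1)$ with $a_N\leq\alpha^N$. Then \eqref{eq:submult} gives $a_n\leq\alpha^{N\lfloor n/N\rfloor}\leq\alpha^{n-N}$, and we take $C_0=\alpha^{-N}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $e_1,\ldots,e_k$ be the canonical basis. For a matrix $W\neq0$, let $w$ be the first of its columns $We_j$ to have maximal norm, and put $\tilde g(W)=g(\hat w)$. Put also $\tilde g(0)=0$. The function $\tilde g$ is Borel, real and bounded by one, so by \eqref{eq:iterate} the matrix
\[
A=\int\tilde g(W_n)\,W_n^*W_n\dd\mun
\]
satisfies $-\id\leq A\leq\id$. Moreover,
\begin{equation}\label{eq:difference}
\Pi^ng(\hat x)-q_A(\hat x)=\int\big(g(W_n\cdot\hat x)-\tilde g(W_n)\big)\,\|W_nx\|^2\dd\mun.
\end{equation}
For a unit vector $x$ we have $\|Wx\|\leq\sum_j|\langle e_j,x\rangle|\,\|We_j\|\leq\sqrt k\,\|w\|$. Since $g$ is $1$-Lipschitz, it follows that, whenever $Wx\neq0$,
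\[
\big|g(W\cdot\hat x)-\tilde g(W)\big|\,\|Wx\|^2
\leq\frac{\|Wx\|}{\|w\|}\,\|Wx\wedge w\|
\leq\sqrt k\,\sum_{j=1}^k\|Wx\wedge We_j\|.
\]
The modulus of \eqref{eq:difference} is thus at most $\sqrt k\sum_jh_n(x,e_j)$, which is at most $k^{3/2}C_0\alpha^n$ by Lemma~\ref{lem:area}.
\end{proof}

\section{Convergence}\label{sec:conv}

We first treat quadratic functions, using only \erg, and then combine the two estimates.

\subsection{Convergence for quadratic functions}

Let $T(A)=\int v^*Av\dd\mu(v)$ be the dual of $\phi$. From \eqref{eq:kernel},
\begin{equation}\label{eq:intertwine}
\Pi q_A=q_{T(A)}.
\end{equation}
Condition \eqref{eq:stoch} gives $T(\id)=\id$. It also gives $\|T(A)\|\leq\|A\|$, because for unit vectors $x,y$ the Cauchy--Schwarz inequality yields $|\langle y,T(A)x\rangle|\leq\|A\|\int\|vx\|\,\|vy\|\dd\mu(v)\leq\|A\|$.

\begin{proposition}\label{prop:PF}
Assume \erg. There are $m\in\{1,\ldots,k\}$, $C_2>0$, $\beta\in(0,1)$ and a linear form $\tau$ on $M_k(\cc)$ such that, for all $A\in M_k(\cc)$ and $n\geq0$,
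\[
\left\|\frac1m\sum_{r=0}^{m-1}T^{n+r}(A)-\tau(A)\,\id\right\|\leq C_2\beta^n\|A\|.
\]
\end{proposition}

The proof rests on a description of the eigenvectors of $T$ whose eigenvalue has modulus one.

\begin{lemma}\label{lem:peripheral}
Assume \erg, and let $T(A)=\zeta A$ with $|\zeta|=1$ and $\|A\|=1$. Then $A$ maps $E$ isometrically onto itself, and $Av=\zeta vA$ on $E$ for every $v\in\supp\mu$.
\end{lemma}

\begin{proof}
Consider the nonzero subspace $F=\ker(\id-A^*A)=\{x:\|Ax\|=\|x\|\}$, and let $x\in F$. We expand the square below and use $\int\langle\zeta vAx,Avx\rangle\dd\mu=\bar\zeta\langle Ax,T(A)x\rangle=\|Ax\|^2$ together with \eqref{eq:stoch}. This gives
\[
\int\|Avx-\zeta vAx\|^2\dd\mu(v)=\int\|Avx\|^2\dd\mu(v)-\|Ax\|^2\leq\int\|vx\|^2\dd\mu(v)-\|x\|^2=0.
\]
So the first integral vanishes and the inequality is an equality. By continuity in $v$, we obtain $Avx=\zeta vAx$ and $\|Avx\|=\|vx\|$ for all $v\in\supp\mu$.

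The second identity shows that $F$ is invariant, so $E\subset F$. The first then shows that $AE$ is invariant. As $AE$ has the same dimension as $E$, it contains $E$ and is equal to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PF}]
We first check that the fixed points of $T$ are the multiples of $\id$. If $T(A)=A$, then $AE\subset E$ by Lemma~\ref{lem:peripheral}. Let $c$ be an eigenvalue of $A|_E$. The matrix $A-c\,\id$ is fixed by $T$ and is not injective on $E$, so by the same lemma it is zero.

Next, let $G$ be the set of complex numbers $\zeta$ of modulus one for which some invertible linear map $U:E\to E$ satisfies $Uv=\zeta vU$ on $E$ for all $v\in\supp\mu$. Taking products and inverses of such maps shows that $G$ is a group. By Lemma~\ref{lem:peripheral}, it contains every eigenvalue of $T$ of modulus one.

Let $\zeta\in G$, with associated map $U$, and let $Ux=cx$ with $x\neq0$. By \eqref{eq:stoch}, $vx\neq0$ for some $v\in\supp\mu$, and then $U(vx)=\zeta c\,vx$. Thus the nonzero numbers $c,\zeta c,\zeta^2c,\ldots$ are all eigenvalues of $U$, and $\zeta$ has order at most $k$. Consequently $G$ is a finite subgroup of the unit circle, hence cyclic. It is therefore the group of $m$-th roots of unity for some $m\leq k$.

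Finally, the powers of $T$ are bounded. Its eigenvalues thus lie in the closed unit disc, and those of modulus one have only Jordan blocks of size one. Hence
\[
M_k(\cc)=\cc\,\id\oplus\mathcal P\oplus\mathcal R,
\]
where $\mathcal P$ is spanned by eigenvectors with eigenvalues in $G\setminus\{1\}$, and $\mathcal R$ is a $T$-stable subspace on which $T$ has spectral radius less than some $\beta\in(0,1)$. The operator $\frac1m\sum_{r=0}^{m-1}T^{n+r}$ fixes $\id$, vanishes on $\mathcal P$, and has norm $O(\beta^n)$ on $\mathcal R$. It remains to let $\tau(A)\,\id$ be the first component of $A$.
\end{proof}

\subsection{Convergence in the Wasserstein metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By dominated convergence, $\Pi$ maps continuous functions to continuous functions. Since $\sta$ is compact, the averages $\frac1n\sum_{j=0}^{n-1}\delta_{\hat x}\Pi^j$ have a weak limit point $\nuinv$, and this probability measure is invariant.

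Take $m$ from Proposition~\ref{prop:PF} and set $S=\frac1m\sum_{r=0}^{m-1}\Pi^r$. Given $n\geq0$, let $p=\lfloor n/2\rfloor$ and $l=mn-p$, so that $l\geq p$. Let $g\in\Lip_1$ with $\|g\|_\infty\leq1$, and let $A$ be the matrix that Proposition~\ref{prop:approx} associates with $\Pi^pg$. The Markov operator $S\Pi^l$ does not increase the supremum norm. By \eqref{eq:intertwine} and the two propositions,
\[
\|S\Pi^{mn}g-\tau(A)\|_\infty
\leq\|S\Pi^l(\Pi^pg-q_A)\|_\infty+\|S\Pi^lq_A-\tau(A)\|_\infty
\leq C_1\alpha^p+C_2\beta^l.
\]
Thus $S\Pi^{mn}g$ is uniformly close to a constant. Integrate it against $\nu$ and against $\nuinv$, and use $\nuinv S\Pi^{mn}=\nuinv$. With $\lambda=\max(\alpha,\beta)^{1/2}$, we find
\[
\big|\nu S\Pi^{mn}(g)-\nuinv(g)\big|\leq2(C_1\alpha^p+C_2\beta^l)\leq2(C_1+C_2)\,\lambda^{n-1}.
\]
The supremum over $g$ gives \eqref{eq:main}. If $\nu$ is itself invariant, \eqref{eq:main} reads $\Wass(\nu,\nuinv)\leq C\lambda^n$ for all $n$, so $\nu=\nuinv$.
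\end{proof}

\begin{remark}
\upshape
Although the theorem does not require it, our $m$ is the integer used in \cite{BFPP}, namely the period of $\phi$. The period is the largest $\ell$ for which there are nonzero, mutually orthogonal subspaces $E_j$, indexed by $j\in\mathbb Z/\ell\mathbb Z$, with $vE_j\subset E_{j+1}$ for all $v\in\supp\mu$.

Given such a family, let $\zeta=e^{2\pi i/\ell}$ and let $U$ act as $\zeta^j$ on $E_j$. Then $Uv=\zeta vU$ on $\bigoplus_jE_j$, which contains $E$. So $UE$ is invariant, hence equal to $E$, and $\zeta\in G$. This gives $\ell\leq m$. Conversely, let $U$ be associated with a generator $\zeta$ of $G$. Then $\int(v|_E)^*U\,v|_E\dd\mu(v)=\zeta U$, and Lemma~\ref{lem:peripheral}, applied to the restrictions $v|_E$, shows that $U$ is a multiple of a unitary. If $c$ is an eigenvalue of $U$, the eigenspaces for the values $c\zeta^j$ form a family as above with $\ell=m$.
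\end{remark}

\end{document}
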